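\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{The range of a random Lipschitz function on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a uniformly random real-valued $1$-Lipschitz function on the hypercube $Q_d$, taken up to an additive constant. We prove that $\max f-\min f$ tends to $2$ in probability, and we find the limit law of its fluctuations. This is the real-valued counterpart of the theorems of Kahn and Galvin on cube-indexed random walk. On the two middle layers of the cube the limit is $5/2$. The proof combines containers with entropy savings, the savings being supplied by the stability of the Brunn--Minkowski inequality.
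\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $G=(V,E)$ be a finite connected graph. A function $f:V\to\R$ is \emph{Lipschitz} if $|f_u-f_v|\le1$ whenever $u$ and $v$ are adjacent. The Lipschitz functions with $\sum_vf_v=0$ form a convex polytope $\cL(G)$ of dimension $|V|-1$, and a \emph{random Lipschitz function} on $G$ is a uniformly distributed point of $\cL(G)$. Its \emph{range} is $\ran(f)=\max f-\min f$. The law of the range would be the same if we fixed the value at one vertex instead of the sum.

On the Hamming cube $Q_d=\{0,1\}^d$ the range of a Lipschitz function can be as large as $d$. Our first theorem says that it is almost always close to $2$.

\begin{thm}\label{MT1}
Let $f$ be a random Lipschitz function on $Q_d$. As $d\to\infty$,
\[
\big(2d(\max f-1)+\ln(2d),\ \ 2d(-\min f-1)+\ln(2d)\big)
\]
converges in distribution to a pair $(\Gamma_1,\Gamma_2)$ of independent standard Gumbel variables. In particular $\ran(f)\to2$ in probability, and
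\[
d\,(\ran(f)-2)+\ln(2d)\ \longrightarrow\ \tfrac12(\Gamma_1+\Gamma_2)\quad\text{in distribution.}
\]
\end{thm}

Theorem~\ref{MT1} is a special case of Theorem~\ref{MT1'}, which applies to a class of graphs described in Section~\ref{subsec.host}. That class also contains the graph $\cB_d$ formed by the two middle layers of $Q_{2d-1}$, for which $\ran(f)\to5/2$. Before stating our second theorem, on the values of $f$ at individual vertices, we review earlier work.

\medskip
\noindent\textit{History and background.}
Benjamini, H\"aggstr\"om and Mossel \cite{BHM} conjectured that a random homomorphism from $Q_d$ to $\mathbb Z$ has range $o(d)$. Kahn \cite{Kahn} used entropy to prove that the range is bounded, and Galvin \cite{Gal} used Sapozhenko's graph containers \cite{Sap} to prove that such a homomorphism almost always takes at most five values. Engbers and Galvin \cite{EG} and Jenssen and Keevash \cite{JK} described homomorphisms from $Q_d$ to an arbitrary fixed graph. Their results apply to integer-valued $M$-Lipschitz functions when $M$ is fixed. Flatness of integer-valued functions was proved for high-dimensional tori by Peled \cite{Pel}, for strong expanders by Peled, Samotij and Yehudayoff \cite{PSY}, and for weaker expanders by Krueger, Li and Park \cite{KLP} and Dong and Park \cite{DP}.

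Each of these results places an upper bound on $M$. Whether flatness persists for large $M$ is a recurring question in this literature (see the discussions in \cite{Pel,PSY,KLP}). The real-valued model, which is the \emph{hammock potential} of Brascamp, Lieb and Lebowitz \cite{BLL}, is the limit $M\to\infty$. For this model on $Q_d$ the closest work we know is that of Korsky \cite{Kor}. He bounds the volume of $\cL(Q_d)$, and his lower bound uses a profile that is uniform on a unit interval up to boundary layers of width $1/d$. We know of no earlier bound on the typical range that is independent of $d$.

The integer-valued proofs compare $f$ with a \emph{ground state}, in which all values lie in one window of length $M$, and show that deviations from it are sparse. For real values this picture breaks down. A proportion of order $1/d$ of the vertices leave the window, so a typical vertex has a constant chance of being adjacent to one of them. Moreover, the usual entropy estimates lose about $(\log d)/d$ per vertex. This is too much to rule out a window that drifts by $1/d$ per edge, and so by a constant across the cube.

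\medskip
\noindent\textit{Notation.}
We write $N=|V|$, $u\sim v$ for adjacency, $N_u$ for the neighborhood of $u$, and $u^+=N_u\cup\{u\}$ for the \emph{star} at $u$. We put $x_+=\max(x,0)$ and
\[
h(y)=\frac{(3/2-y)_+^{\,d+1}}{d+1}.
\]
We always assume that $d$ is large. The letters $c,C$ denote positive constants that do not depend on $d$ and may change from line to line.

\begin{thm}\label{MT2}
Let $f$ be a random Lipschitz function on $Q_d$ or $\cB_d$, and let $v$ be a vertex.
\begin{itemize}
\item[(i)] The law of $f_v$ is within total variation distance $O(1/d)$ of the uniform law on $[-1/2,1/2]$.
\item[(ii)] For all $t\ge0$, $\ \pr(|f_v|\ge1/2+t/d)\le Cd^{-1}e^{-ct}$.
\item[(iii)] If $y=y(d)$ tends to a limit in $(1/2,3/2)$, then $\pr(f_v>y)=(1+o(1))h(y)$.
\end{itemize}
\end{thm}

Part (iii) explains the constant in Theorem~\ref{MT1}. A vertex can reach height $y$ only if its $d$ neighbors all exceed $y-1$. This has probability about $(3/2-y)^d$, which balances the $2^d$ choices of the vertex when $y=1$.

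\section{Overview of the proof}\label{sec.overview}

The proof has three steps:
\begin{itemize}
\item[Step 1.] almost always, a given edge can be stretched to nearly full length at moderate cost;
\item[Step 2.] local averages of $f$ are nearly deterministic, so there is a single global window;
\item[Step 3.] the constraints felt around a vertex are close to this window, with exponential moments of all orders.
\end{itemize}

Step 2 is the main one. Its plan loosely resembles the work of Li, McKinley and Park \cite{LMP} on colorings of $\cB_d$, which builds on \cite{KP,JK}; see \cite{PS} for a related synthesis. One first specifies a cheap approximation to the configuration, a \emph{container}. One then shows that, given the container, an atypical configuration suffers an entropy loss larger than the cost of the container. As in \cite{LMP}, the containers are cheap because of the expansion of the graph.

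Both ingredients are different here. Our containers record local averages through their low-frequency part, in the spirit of the low-complexity approximations of \cite{CD,Aus}. Our entropy savings come from the Brunn--Minkowski inequality instead of Shearer's lemma. The former has no error term, so even a saving of $\exp(-O(d^{2/3}))$ per vertex can be used. Turning such a gain into concentration through the Pr\'ekopa--Leindler inequality is an idea of Maurey \cite{Mau}. For other uses of log-concavity in the study of random surfaces, see \cite{MP}.

To state the steps, define the \emph{walls} at a vertex $w$ and their distance by
\[
a_w=\max_{x\sim w}f_x-1,\qquad b_w=\min_{x\sim w}f_x+1,\qquad \ell_w=b_w-a_w\in[0,2].
\]
For $u\sim w$, define $a_w^u$ and $b_w^u$ in the same way with $x=u$ omitted, and let $I_w^u=[a^u_w,b^u_w]\supseteq[a_w,b_w]$. We measure the displacement of the walls by
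\[
\xi_w=|a_w+\tfrac12|+|b_w-\tfrac12|,\qquad \xi^u_w=|a^u_w+\tfrac12|+|b^u_w-\tfrac12|,\qquad S_u=\sum_{w\sim u}\xi_w^u .
\]
Note that $a_w$ and $a_w^u$ are convex functions of $f$, while $b_w$, $b_w^u$ and $\ell_w$ are concave. For $\Lambda\subsetneq V$, let $\cF_\Lambda$ be the $\sigma$-field generated by the differences $f_x-f_y$ with $x,y\notin\Lambda$. Let $A$ be the averaging operator, $(Ag)_u=\frac1d\sum_{w\sim u}g_w$. Finally, set
\[
p=\exp(-d^{2/3}).
\]

\begin{lem}[Step 1: edges can be stretched]\label{lem.step1}
Let $u\sim w$. With probability at least $1-\exp(-d^{1/20})$,
\[
\pr\big(f_u-f_w\ge1-d^{-5}\mid\cF_{u^+}\big)\ge2p.
\]
\end{lem}

\begin{lem}[Step 2: local averages are rigid]\label{lem.step2}
For every vertex $o$, $\ \Var\big((A^{40}b)_o\big)=O(d^{-6})$.
\end{lem}

\begin{lem}[Step 3: the walls around a vertex]\label{lem.step3}
Let $u\in V$. The sums $\sum_{w\sim u}(a_w^u+\frac12)$ and $\sum_{w\sim u}(b_w^u-\frac12)$ tend to $0$ in probability, and $\E e^{\theta S_u}=O_\theta(1)$ for every fixed $\theta>0$.
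\end{lem}

We have not optimized the exponents in Steps 1 and 2. The argument uses the convexity of $\cL(G)$ throughout, and it does not cover integer-valued $M$-Lipschitz functions for general $M=M(d)$.

\medskip
\noindent\textit{Organization.}
Section~\ref{sec.prelim} contains the tools. The three lemmas are proved in Sections~\ref{sec.step1}, \ref{sec.step2} and~\ref{sec.step3}. We deduce Theorem~\ref{MT2} in Section~\ref{sec.MT2} and Theorem~\ref{MT1} in Section~\ref{sec.MT1}.

\section{Preliminaries}\label{sec.prelim}

\subsection{The host graph}\label{subsec.host}

From now on $G=G_d$ is any sequence of connected graphs with the following properties, and $f$ is a random Lipschitz function on $G$.
\begin{itemize}
\item[(G1)] $G$ is bipartite, $d$-regular and distance-transitive, and has diameter at most $2d$.
\item[(G2)] For $1\le j\le3$, a vertex at distance $j$ from $u$ has at most $j$ neighbors at distance $j-1$ from $u$.
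\item[(G3)] At most $N\exp(-d^{7/10})$ eigenvalues of $A$, counted with multiplicity, exceed $d^{-1/8}$ in absolute value.
\item[(G4)] $N^{1/d}\to\rho$ for some $\rho\in(1,\infty)$.
\end{itemize}

Both $Q_d$ and $\cB_d$ satisfy (G1) and (G2) (see \cite[Chapter 9]{BCN}, where $\cB_d$ is the doubled Odd graph). They satisfy (G4) with $\rho=2$ and $\rho=4$ respectively. For $Q_d$ the eigenvalues of $A$ are $1-2i/d$, with multiplicity $\binom di$, so (G3) follows from Hoeffding's inequality. For $\cB_d$ they are $\pm(1-i/d)$ for $0\le i<d$, each with multiplicity $\binom{2d-1}{i}-\binom{2d-1}{i-1}$. The number in (G3) is then at most
\[
2\binom{2d-1}{\lfloor d-d^{7/8}\rfloor}\le4^d\exp(-d^{3/4}/2),
\]
while $N=\binom{2d}d\ge4^d/(2d+1)$.

The law of $f$ is invariant under the automorphisms of $G$ and under $f\mapsto-f$. The latter map turns $b_w$ into $-a_w$, so each statement about upper walls has a mirror image for lower walls. By (G1), $|f_v|\le2d$ for all $v$.

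\subsection{Resampling}\label{subsec.resample}

For $\Lambda\subsetneq V$, let $f^\Lambda$ be $f$ minus its average over $V\setminus\Lambda$. The map $f\mapsto f^\Lambda$ is linear and injective on $\cL(G)$. Hence, given $\cF_\Lambda$, the restriction $f^\Lambda|_\Lambda$ is uniform on the polytope of Lipschitz extensions of $f^\Lambda|_{V\setminus\Lambda}$. In particular, if $\Lambda$ is an independent set, then the values of $f^\Lambda$ on $\Lambda$ are conditionally independent, and each is uniform between its walls.

For quantities that do not change when a constant is added to $f$, we need not distinguish $f$ from $f^\Lambda$. For other quantities we use the following consequence of (G4):
\begin{equation}\label{eq.iota}
\|f-f^\Lambda\|_\infty\le\frac{2d|\Lambda|}{N-|\Lambda|}\le\iota:=d^{-10}\qquad\text{if }|\Lambda|\le d^2.
\end{equation}

\subsection{Log-concavity}

We refer to \cite{Gar} for the Brunn--Minkowski and Pr\'ekopa--Leindler inequalities. The latter says that if nonnegative measurable functions on a Euclidean space satisfy $g(\frac{x+x'}2)\ge\sqrt{g_1(x)g_2(x')}$ for all $x,x'$, then $\int g\ge(\int g_1\int g_2)^{1/2}$. The former implies that if $Y$ is a concave function on a convex body, then the volume of $\{Y\ge t\}$ is a log-concave function of $t$. This turns first moment bounds into tail bounds.

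\begin{lem}\label{lem.concave}
If $Y$ is a concave function of $f$ and $\E|Y-y|\le\sigma$, then $\pr(Y\ge y+t)\le2e^{-t/(8\sigma)}$ for all $t\ge0$.
\end{lem}

\begin{proof}
The function $T(s)=\pr(Y\ge s)$ is log-concave. Markov's inequality gives $T(y-4\sigma)\ge3/4$ and $T(y+4\sigma)\le1/4$, so $T(y+4\sigma+s)\le\frac14e^{-s/(8\sigma)}$ for $s\ge0$. This proves the claim for $t\ge4\sigma$, and for smaller $t$ it is trivial.
\end{proof}

\begin{lem}\label{lem.value}
Let $L$ be the average of $f$ over a fixed set of vertices not containing $x$, and let $\zeta=|a_x-L+\frac12|+|b_x-L-\frac12|$. If $\E\zeta\le\sigma\le1/30$, then
\[
\pr\big(|f_x-L|\ge\tfrac12+t\big)\le4\sigma e^{-t/(26\sigma)}\qquad\text{for all }t\ge0.
\]
\end{lem}

\begin{proof}
Let $T(s)=\pr(f_x-L\ge s)$. Given $\cF_{\{x\}}$, the variable $f_x-L$ is uniform on $[a_x-L,b_x-L]$. The conditional probability that it is at least $1/2$ is at most $2\zeta$: this is trivial if $\zeta\ge1/2$, and otherwise $\ell_x\ge1/2$. Thus $T(1/2)\le2\sigma$.

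With probability at least $1/2$ we have $\zeta\le2\sigma$. In that case the conditional probability that $f_x-L\ge1/2-26\sigma$ is at least $24\sigma/\ell_x\ge12\sigma$. Thus $T(1/2-26\sigma)\ge6\sigma$. Log-concavity of $T$ now gives $T(1/2+t)\le2\sigma e^{-t/(26\sigma)}$. The lower tail is symmetric.
\end{proof}

\subsection{Entropy savings from the Brunn--Minkowski inequality}

For a convex body $K\subset\R^k$, write $|K|$ for its volume and $U_K$ for the uniform law on $K$, whose entropy is $\ln|K|$. For two convex bodies put
\[
D(K,K')=\ln\Big|\frac{K+K'}2\Big|-\frac{\ln|K|+\ln|K'|}2 .
\]
The Brunn--Minkowski inequality gives $D(K,K')\ge0$. We need the stability theorem of Figalli, Maggi and Pratelli \cite[Theorem 1.2]{FMP}; see also \cite{Seg}. Only the polynomial dependence on the dimension matters to us.

\begin{thm}[\cite{FMP}]\label{thm.FMP}
There is an absolute constant $c_0$ with the following property. Let $k\ge2$, let $K,K'\subset\R^k$ be convex bodies, and put $\lambda=(|K|/|K'|)^{1/k}$ and $\alpha=\min_{z\in\R^k}|K\,\triangle\,(z+\lambda K')|/|K|$. Then
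\[
|K+K'|^{1/k}\ge\big(|K|^{1/k}+|K'|^{1/k}\big)\Big(1+\frac{\alpha^2}{k^{c_0}\max(\lambda,1/\lambda)}\Big).
\]
\end{thm}

\begin{lem}\label{lem.stab}
For $k\ge2$ and convex bodies $K,K'\subset\R^k$, there is $\tau\in\R^k$ with
\[
\dtv(U_K,U_{K'+\tau})\le k^{C}\sqrt{D(K,K')},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
We may assume that $D=D(K,K')\le1$. Theorem~\ref{thm.FMP} gives
\[
1+\frac{2D}k\ge e^{D/k}\ge\cosh\Big(\frac{\ln\lambda}2\Big)\Big(1+\frac{\alpha^2}{k^{c_0}\max(\lambda,1/\lambda)}\Big).
\]
Hence $|\ln\lambda|\le4\sqrt{D/k}\le3$ and $\alpha^2\le2e^3k^{c_0}D$. For the optimal $z$ we have $\dtv(U_K,U_{z+\lambda K'})=\alpha/2$. Dilating $z+\lambda K'$ by the factor $1/\lambda$ about one of its points produces a translate $K'+\tau$. One of these two bodies contains the other, so their uniform laws are at distance at most $k|\ln\lambda|$.
\end{proof}

\section{Proof of Lemma~\ref{lem.step1}}\label{sec.step1}

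\subsection{Two identities}

The first identity comes from scaling, and the second from the fact that each neighbor of a vertex is equally likely to be the highest.

\begin{lem}\label{lem.scale}
For every vertex $v$, $\ \E[1/\ell_v]=1-1/N$.
\end{lem}

\begin{proof}
Fix $d$ and let $s\downarrow0$. We have $b_v-f_v\ge s$ for all $v$ if and only if $f\in(1-s)\cL(G)$, which has probability $(1-s)^{N-1}$.

The event $b_v-f_v<s$ says that $f_v-f_w>1-s$ for some $w\sim v$. The linear forms $f_v-f_w$ belonging to two distinct oriented edges are either opposite or linearly independent. So two of these events, for distinct $v$, occur together with probability $O(s^2)$. Therefore
\[
(N-1)s+O(s^2)=\sum_v\pr(b_v-f_v<s)=N\,\E\min(1,s/\ell_v).
\]
Divide by $s$ and apply monotone convergence.
\end{proof}

\begin{lem}\label{lem.rough}
If $v\sim w$, then $\E|b_w-a_v-1|\le4/d$. Moreover, $0\le\E\ell_v-1\le2/d$ and $\E(\ell_v-1)^2\le4/d$.
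\end{lem}

\begin{proof}
Let $m=a_v^w+1$ be the largest value of $f$ on $N_v\setminus\{w\}$. Ties have probability zero, so symmetry gives $\pr(f_w>m)=1/d$. Both $\ell_w$ and $b_w-m$ are at most $2$, so
\[
\pr(f_w>m\mid\cF_{\{w\}})=\min\Big(1,\frac{(b_w-m)_+}{\ell_w}\Big)\ge\frac{(b_w-m)_+}2\ge\frac{(b_w-a_v-1)_+}2.
\]
Thus $\E(b_w-a_v-1)_+\le2/d$. On the other hand, $\E(b_w-a_v-1)=\E\ell_v-1$ by transitivity, and this is nonnegative by Lemma~\ref{lem.scale} and Jensen's inequality. The first two claims follow. For the third, Lemma~\ref{lem.scale} gives
\begin{equation}\label{eq.ell}
\E\frac{(\ell_v-1)^2}{\ell_v}=\E\ell_v-1-\frac1N\le\frac2d,
\end{equation}
and $\ell_v\le2$.
\end{proof}

The difference $b_w^u-b_w$ lies in $[0,2]$, and it is nonzero only if $u$ is the lowest neighbor of $w$. Hence
\begin{equation}\label{eq.cavity}
\pr(b_w^u\ne b_w)=1/d\qquad\text{and}\qquad\E|b_w^u-b_w|\le2/d.
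\end{equation}

\subsection{Proof of Lemma~\ref{lem.step1}}

Let $z_v=(a_v+b_v)/2$. For $v\sim v'$ we have
\[
2(z_{v'}-z_v)=(b_{v'}-a_v-1)-(b_v-a_{v'}-1),
\]
so $\E|z_{v'}-z_v|\le4/d$ by Lemma~\ref{lem.rough}. Put $L=(Af)_u$. Given $\cF_{N_u}$, the differences $f_v-z_v$ for $v\in N_u$ are independent, centered and bounded by $1$. Thus $\E|L-(Az)_u|\le d^{-1/2}$. Since also $\E|\ell_x-1|\le2d^{-1/2}$, every $x$ within distance $2$ of $u$ satisfies
\begin{equation}\label{eq.local}
\E|a_x-L+\tfrac12|+\E|b_x-L-\tfrac12|=O(d^{-1/2}).
\end{equation}

Let $\delta=d^{-2/5}$. For $v\sim u$, apply Lemma~\ref{lem.concave} to $b_v^u-L$, using \eqref{eq.cavity} and \eqref{eq.local}. It gives
\[
\pr(b_v^u>L+\tfrac12+\delta)\le2\exp(-cd^{1/10}).
\]
If $b_v^u<L+\frac12-\delta$, then some $x$ at distance $2$ from $u$ has $f_x<L-\frac12-\delta$. By Lemma~\ref{lem.value} and \eqref{eq.local}, this has probability at most $d^2\exp(-cd^{1/10})$. The lower walls are symmetric.

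Let $\cG$ be the event that, for some real $\gamma$, the endpoints of all the intervals $I_v^u$ with $v\sim u$ are within $\delta$ of $\gamma\pm\frac12$. Then $\cG\in\cF_{u^+}$, and we have shown that $\pr(\cG)\ge1-\exp(-d^{1/20})$.

Condition on $\cF_{u^+}$, assume $\cG$, and subtract $\gamma$ from all values. The values on the star are uniform on
\[
\{(y,(y_v)_{v\sim u}):\ y_v\in I_v^u\text{ and }|y_v-y|\le1\text{ for all }v\sim u\}.
\]
This set has volume at most $4(1+2\delta)^d$. It contains all points with
\[
y\in[\tfrac12+\delta,\tfrac12+2\delta],\qquad y_w\in[y-1,y-1+d^{-5}],\qquad y_v\in[-\tfrac12+2\delta,\tfrac12-\delta]\quad(v\ne w).
\]
These points satisfy $y-y_w\ge1-d^{-5}$ and have volume $\delta d^{-5}(1-3\delta)^{d-1}$. The ratio of the two volumes is at least $\exp(-O(d^{3/5}))\ge2p$. \qed

\section{Proof of Lemma~\ref{lem.step2}}\label{sec.step2}

\subsection{Proof overview}

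For $v\in V$ consider the statistic
\[
F(f)=(A^{40}b)_o-(A^{40}f)_v .
\]
Since $\sum_v(A^{40}f)_v=0$, the average of these statistics over $v$ is $(A^{40}b)_o$. So it suffices to show, uniformly in $v$, that
\begin{equation}\label{eq.goal}
\Var F=O(\eps^2),\qquad\text{where }\eps=d^{-3}.
\end{equation}

We place many separated copies of $F$ in the graph. The vector of their values is close to a subspace of small dimension, so it can be approximated using few containers. We then show that two distant containers cannot both be likely, because the midpoint of two configurations taken from them would have too much entropy.

\subsection{Notation and proof setup}

Let $C_0$ be the union of the balls of radius $41$ about $o$ and $v$ and a shortest path from $o$ to $v$. We call $C_0$ the \emph{core}. It induces a connected subgraph of diameter at most $3d$. The statistic $F$ depends only on $f|_{C_0}$ and is unchanged by adding a constant. It is $2$-Lipschitz for the supremum norm, and $|F|\le3d$ on Lipschitz functions. Let $T=\bigcup_{u\in C_0}u^+$, so that $|T|\le d^{43}$.

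Choose a maximal family of automorphisms $g_1,\dots,g_n$ for which the \emph{patches} $T_i=g_i(T)$ are at mutual distance at least $2$. A uniformly random automorphism maps $T$ to within distance $1$ of $\bigcup_iT_i$ with probability at most $n|T|^2(d+1)/N$. By maximality,
\begin{equation}\label{eq.n}
n\ge Nd^{-88}.
\end{equation}
Let $F_i=F(f\circ g_i)$ and $\mathbf F=(F_1,\dots,F_n)$. Each $F_i$ has the law of $F$. On $\R^n$ we use the norm $\|y\|^2=\frac1n\sum_iy_i^2$.

Let $\Lambda=\bigcup_iT_i$ and $X=f^\Lambda|_{V\setminus\Lambda}$. For a value $x$ of $X$, let $K_i(x)\subset\R^{T_i}$ be the polytope of extensions of $x$ to $T_i$ that satisfy the constraints on all edges meeting $T_i$. Given $X=x$, the restrictions of $f^\Lambda$ to the patches are independent, with laws $U_{K_i(x)}$. On the hyperplane of vectors with sum zero, $X$ has a density
\[
\mu(x)\ \propto\ \one\{x\text{ is Lipschitz on }G-\Lambda\}\prod_i|K_i(x)|.
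\]
We consider only $x$ with $\mu(x)>0$. Since $K_i(\frac{x+x'}2)\supseteq\frac12(K_i(x)+K_i(x'))$,
\begin{equation}\label{eq.mid}
\mu\Big(\frac{x+x'}2\Big)\ge\sqrt{\mu(x)\mu(x')}\,\exp\Big(\sum_iD(K_i(x),K_i(x'))\Big).
\end{equation}
Put $\Phi(x)=\E[\mathbf F\mid X=x]$.

Call the index $i$ \emph{flexible} for $x$ if
\[
\pr(f_u-f_w\ge1-d^{-5}\mid X=x)\ge p
\]
for all ordered pairs of adjacent vertices $u,w\in g_i(C_0)$. For such a pair, $u^+\subseteq\Lambda$, so $X$ is $\cF_{u^+}$-measurable. The inequality therefore holds whenever the event in Lemma~\ref{lem.step1} has conditional probability at least $1/2$ given $X=x$. By Markov's inequality and a union bound, each index fails to be flexible with probability at most $2d|T|\exp(-d^{1/20})$.

Call $x$ \emph{good} if all but at most $nd^{-10}$ indices are flexible for $x$. Another application of Markov's inequality gives
\begin{equation}\label{eq.good}
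\pr(X\text{ is not good})\le d^{-10}.
\end{equation}

\subsection{The containers}

Let $\Pi$ be the orthogonal projection of $\R^V$ onto the eigenspaces of $A$ counted in (G3), and let $r$ be its rank. Thus $1\le r\le N\exp(-d^{7/10})$. Define
\[
\cS=\big\{(\varphi_{g_i(o)}-\psi_{g_i(v)})_{i\le n}:\ \varphi,\psi\in\operatorname{Im}\Pi\big\}\subseteq\R^n .
\]
This is a subspace of dimension at most $2r$. Let $P$ be the orthogonal projection onto $\cS$.

\begin{lem}\label{lem.approx}
$\E\|\mathbf F-P\Phi(X)\|^2\le2\eps^2$.
\end{lem}

\begin{proof}
The operator $(I-\Pi)A^{40}$ has norm at most $d^{-5}$ and commutes with automorphisms. Both $f$ and $b$ are bounded by $3d$. By transitivity, each coordinate of $(I-\Pi)A^{40}f$ and of $(I-\Pi)A^{40}b$ has second moment at most $9d^{-8}$. Hence
\[
\E\|(I-P)\mathbf F\|^2\le36d^{-8}\le\eps^2.
\]
Given $X$, the coordinates of $\mathbf F-\Phi(X)$ are independent and centered, with variances at most $9d^2$. Using \eqref{eq.n},
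\[
\E\|P(\mathbf F-\Phi(X))\|^2\le9d^2\operatorname{tr}(P)/n\le18d^2r/n\le\eps^2 .
\]
Finally, $\mathbf F-P\Phi(X)$ is the orthogonal sum of $(I-P)\mathbf F$ and $P(\mathbf F-\Phi(X))$.
\end{proof}

Let $\cY$ be an $\eps$-net of the ball of radius $3d$ in $\cS$, contained in that ball, with
\[
|\cY|\le(1+6d/\eps)^{2r}\le d^{10r}.
\]
The points of $\cY$ are our containers. Assign to each $x$ the first container within $\eps$ of $P\Phi(x)$, in some fixed order. Let $E_y$ be the set of good $x$ assigned to $y$, and call $y$ \emph{heavy} if $\pr(X\in E_y)\ge d^{-10-10r}$. By \eqref{eq.good},
\begin{equation}\label{eq.heavy}
\pr(X\in E_y\text{ for some heavy }y)\ge1-2d^{-10}.
\end{equation}

\subsection{The entropy savings}

\begin{lem}\label{lem.saving}
If $i$ is flexible for $x$ and $|\Phi_i(x)-\Phi_i(x')|\ge\eps/2$, then $D(K_i(x),K_i(x'))\ge p^3$.
\end{lem}

\begin{proof}
Write $K=K_i(x)$ and $K'=K_i(x')$, and suppose that $D(K,K')<p^3$. By Lemma~\ref{lem.stab} there is $\tau\in\R^{T_i}$ with
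\[
\dtv(U_K,U_{K'+\tau})\le d^{43C}p^{3/2}<p.
\]
Let $u,w\in g_i(C_0)$ be adjacent. The set $\{y:y_u-y_w\ge1-d^{-5}\}$ has $U_K$-measure at least $p$, so it meets $K'+\tau$. Every point of $K'+\tau$ satisfies $y_u-y_w\le1+\tau_u-\tau_w$. Hence $\tau_u-\tau_w\ge-d^{-5}$. Exchanging $u$ and $w$ gives $|\tau_u-\tau_w|\le d^{-5}$.

It follows that $\tau$ is within $3d^{-4}$ of a constant on $g_i(C_0)$. So translation by $\tau$ changes $F_i$ by at most $6d^{-4}$, and in particular $|F_i|\le4d$ on $K\cup(K'+\tau)$. Therefore
\[
|\Phi_i(x)-\Phi_i(x')|\le8dp+6d^{-4}<\eps/2,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem.heavy}
Any two heavy containers are within distance $3\eps$ of each other.
\end{lem}

\begin{proof}
Suppose that $y,y'$ are heavy and $\|y-y'\|>3\eps$. Let $x\in E_y$ and $x'\in E_{y'}$. Then
\[
\|\Phi(x)-\Phi(x')\|\ge\|P\Phi(x)-P\Phi(x')\|>\eps.
\]
The coordinates of $\Phi(x)-\Phi(x')$ are bounded by $6d$, so at least $nd^{-9}$ of them are at least $\eps/2$ in absolute value. As $x$ is good, at least $nd^{-10}$ of these indices are flexible for $x$. By Lemma~\ref{lem.saving}, the sum in \eqref{eq.mid} is at least $nd^{-10}p^3$.

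Apply the Pr\'ekopa--Leindler inequality to $\mu\one_{E_y}$, $\mu\one_{E_{y'}}$ and $\mu\exp(-nd^{-10}p^3)$. It gives
\[
\exp(-nd^{-10}p^3)\ge\sqrt{\pr(X\in E_y)\pr(X\in E_{y'})}\ge d^{-10-10r}.
\]
But $nd^{-10}p^3\ge N\exp(-4d^{2/3})$ by \eqref{eq.n}, whereas $(10+10r)\ln d\le20N\exp(-d^{7/10})\ln d$. This is a contradiction.
\end{proof}

\noindent\textit{Conclusion.}
By \eqref{eq.heavy} there is a heavy container $y_0$. By \eqref{eq.heavy} and Lemma~\ref{lem.heavy},
\[
\E\|P\Phi(X)-y_0\|^2\le(4\eps)^2+(6d)^2\cdot2d^{-10}=O(\eps^2).
\]
With Lemma~\ref{lem.approx}, this yields
\[
\Var F=\frac1n\sum_i\Var F_i\le\E\|\mathbf F-y_0\|^2=O(\eps^2),
\]
which is \eqref{eq.goal}. \qed

\section{Proof of Lemma~\ref{lem.step3}}\label{sec.step3}

\subsection{A single wall}

\begin{lem}\label{lem.tails}
For $u\sim w$ and $t\ge0$,
\[
\pr(|f_w|\ge\tfrac12+t/d)\le Cd^{-1}e^{-ct},\qquad\pr(\xi_w\ge t/d)+\pr(\xi_w^u\ge t/d)\le Ce^{-ct}.
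\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem.rough}, $\E|b_w-b_{w'}|\le8/d$ whenever $w$ and $w'$ have a common neighbor. Hence $\E|b_w-(A^{40}b)_w|=O(1/d)$. Also $\E(A^{40}b)_w=\E b_w=\frac12\E\ell_w=\frac12+O(1/d)$. So Lemma~\ref{lem.step2}, together with \eqref{eq.cavity} and symmetry, gives
\begin{equation}\label{eq.xi}
\E\xi_w+\E\xi_w^u=O(1/d).
\end{equation}
Apply Lemma~\ref{lem.value} with $L$ the average of $f$ over $V\setminus\{w\}$. Here $|L|\le\iota$ and $f_w-L=\frac N{N-1}f_w$, so the first claim follows.

A union bound over $N_w$ now gives $\pr(b_w\le\frac12-t/d)\le Ce^{-ct}$. Lemma~\ref{lem.concave} and \eqref{eq.xi} give $\pr(b_w^u\ge\frac12+t/d)\le2e^{-ct}$. Since $b_w\le b_w^u$, these two bounds and their mirror images prove the second claim.
\end{proof}

\begin{lem}\label{lem.mean}
For $u\sim w$ we have $\E b_w=\frac12+O(d^{-2})$ and $\E|b_w^u-b_w|=O(d^{-3/2})$.
\end{lem}

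\begin{proof}
The second claim follows from \eqref{eq.cavity}, Lemma~\ref{lem.tails} and the Cauchy--Schwarz inequality. For the first, \eqref{eq.ell} and Lemma~\ref{lem.tails} give
\[
0\le\E\ell_w-1\le\frac1N+2\E(\ell_w-1)^2+\E\big[\ell_w^{-1}\one\{\ell_w<\tfrac12\}\big]=O(d^{-2})+\Psi(0)-\Psi(\tfrac12),
\]
where $\Psi(t)=\E[\ell_w^{-1}\one\{\ell_w\ge t\}]$.

Integrating out the value at $w$ shows that $\Psi(t)$ is proportional to the volume of the set of Lipschitz functions on $G-w$ with sum zero and $\ell_w\ge t$. As $\ell_w$ is concave, $\Psi$ is log-concave on $[0,\infty)$, and so
\[
\Psi(0)/\Psi(\tfrac12)\le\big(\Psi(\tfrac12)/\Psi(\tfrac34)\big)^2.
\]
By Lemma~\ref{lem.tails}, $\Psi(\frac34)\ge\frac14$ and $\Psi(\frac12)-\Psi(\frac34)\le2\pr(\ell_w<\frac34)=O(e^{-cd})$. Since $\Psi\le1$, we get $\Psi(0)-\Psi(\frac12)=O(e^{-cd})$. Now use $\E b_w=\frac12\E\ell_w$.
\end{proof}

\subsection{Several walls}

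By (G1), $\Cov(b_x,b_y)$ depends only on the distance $j$ between $x$ and $y$. Call it $\gamma_j$. Lemma~\ref{lem.tails} gives $\gamma_0=O(d^{-2})$.

\begin{lem}\label{lem.cov}
$\Var((Ab)_u)$, $|\gamma_2|$ and $|\gamma_4|$ are all $O(d^{-21/10})$.
\end{lem}

\begin{proof}
Expand $b-\E b$ in an orthonormal eigenbasis of $A$. This gives a measure $\nu$ on $[-1,1]$ with
\[
\Cov\big((A^ib)_u,(A^jb)_u\big)=\int\lambda^{i+j}\,d\nu(\lambda)\qquad\text{for all }i,j\ge0.
\]
By H\"older's inequality and Lemma~\ref{lem.step2},
\[
\Var((Ab)_u)=\int\lambda^2d\nu\le\gamma_0^{39/40}\Big(\int\lambda^{80}d\nu\Big)^{1/40}=O(d^{-21/10}).
\]
For $j\in\{2,4\}$, (G2) shows that a $j$-step random walk ends at distance $j$ from its start with probability $1-O(1/d)$. Hence $\gamma_j=\int\lambda^jd\nu+O(\gamma_0/d)$, and $0\le\int\lambda^jd\nu\le\int\lambda^2d\nu$.
\end{proof}

The next lemma says that the exponential rate in Lemma~\ref{lem.tails} can be made as large as we like by requiring several vertices to deviate at once.

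\begin{lem}\label{lem.several}
There is a constant $c_1>0$ such that the following hold for every fixed $j$, all $d\ge d_0(j)$ and all $t\ge0$.
\begin{itemize}
\item[(i)] If $W\subseteq N_u$ and $|W|=j$, then $\pr(b_w^u>\frac12+t/d\text{ for all }w\in W)\le2e^{-c_1\sqrt j\,t}$.
\item[(ii)] If $W$ consists of $j$ vertices at distance $2$ from $u$, then
\[
\pr(f_x>\tfrac12+t/d\text{ for all }x\in W)=O_j\big(d^{-j}e^{-c_1\sqrt j\,t}\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be the average of $b^u$ over $W$ in case (i), and the average of $b$ over $W$ in case (ii). In both cases $Y$ is concave, and distinct vertices of $W$ are at distance $2$ or $4$. Lemmas~\ref{lem.mean} and~\ref{lem.cov} give $\E|Y-\frac12|\le C/(\sqrt j\,d)$ for $d\ge d_0(j)$, with $C$ independent of $j$. By Lemma~\ref{lem.concave},
\begin{equation}\label{eq.Y}
\pr(Y\ge\tfrac12+t/d)\le2e^{-c\sqrt j\,t}.
\end{equation}
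This proves (i).

For (ii), note that $W$ is an independent set, and let $y=\frac12+t/d-2\iota$. Conditioning on $\cF_W$ and using \eqref{eq.iota}, we bound the probability in (ii) by
\[
\E\prod_{x\in W}\min\Big(1,\frac{(b_x-y)_+}{\ell_x}\Big).
\]
The product vanishes unless $Y>y$. If $\ell_x\ge\frac12$ for all $x\in W$, it is at most $2^j(Y-y)_+^j$ by the AM--GM inequality. So the expectation is at most
\[
2^j\,\E(Y-y)_+^j+\pr\big(\min_{x\in W}\ell_x<\tfrac12\big)^{1/2}\,\pr(Y>y)^{1/2}.
\]
By \eqref{eq.Y} and Lemma~\ref{lem.tails}, the first term is $O_j(d^{-j}e^{-c\sqrt j\,t})$ and the second is $O_j(e^{-cd}e^{-c\sqrt j\,t/2})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.step3}}

By Lemmas~\ref{lem.mean} and~\ref{lem.cov},
\[
\E\Big|\sum_{w\sim u}(b_w^u-\tfrac12)\Big|\le d\,\Var((Ab)_u)^{1/2}+O(d^{-1/2})=o(1).
\]
The lower walls are symmetric, so the first assertion holds.

For the second, write $\xi_w^u$ as a sum of four positive parts. By H\"older's inequality and symmetry, it suffices to prove that $\E\exp(\frac\theta d\sum_{w\sim u}Z_w)=O_\theta(1)$ for every $\theta$, in each of the two cases
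\[
Z_w=d\,(b_w^u-\tfrac12)_+\qquad\text{and}\qquad Z_w=d\,(a_w^u+\tfrac12)_+ .
\]
Choose $j$ with $c_1\sqrt j>2\theta$, and then choose $m\ge2j$ with $4\theta j/m<c$, where $c$ is the constant in Lemma~\ref{lem.tails}. The average of $Z$ over $N_u$ is the mean of its averages over the $m$-subsets of $N_u$. By Jensen's inequality, it is enough to bound $\E\exp(\frac\theta m\sum_{w\in W}Z_w)$ uniformly over such subsets $W$.

List the values of $Z$ on $W$ as $Z_{(1)}\ge\dots\ge Z_{(m)}$. Their average is at most $Z_{(2j)}+\frac{2j}mZ_{(1)}$. Lemma~\ref{lem.tails} and the choice of $m$ give $\E\exp(4\theta jZ_{(1)}/m)=O_\theta(1)$. By the Cauchy--Schwarz inequality and the choice of $j$, it remains to show that
\[
\pr(Z_{(2j)}>t)=O_{j,m}\big(e^{-c_1\sqrt j\,t}\big)\qquad\text{for }t\ge0.
\]
In the first case this follows from Lemma~\ref{lem.several}(i) and a union bound over the $j$-subsets of $W$.

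In the second case, $Z_w>t$ means that some $x\in N_w\setminus\{u\}$ has $f_x>\frac12+t/d$. By (G2), each such $x$ is adjacent to at most two vertices of $W$. So $Z_{(2j)}>t$ forces at least $j$ such vertices among at most $md$ candidates. Now apply Lemma~\ref{lem.several}(ii) and a union bound over at most $(md)^j$ sets. \qed

\section{Proof of Theorem~\ref{MT2}}\label{sec.MT2}

Part (ii) is contained in Lemma~\ref{lem.tails}. For (i), the conditional law of $f^{\{v\}}_v=\frac N{N-1}f_v$ is uniform on an interval whose endpoints are within $\xi_v+\iota$ of $\pm\frac12$. This law is within total variation distance $O(\xi_v+\iota)$ of the uniform law on $[-\frac12,\frac12]$, so (i) follows from \eqref{eq.xi}.

For (iii) we resample a whole star. Define
\[
\phi_u(t)=\prod_{w\sim u}\frac{|I_w^u\cap[t-1,t+1]|}{|I_w^u|},\qquad
q_u^+(y)=\frac{\int_y^\infty\phi_u}{\int_\R\phi_u},\qquad q_u^-(y)=\frac{\int_{-\infty}^{-y}\phi_u}{\int_\R\phi_u}.
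\]
Call $u_1,\dots,u_k$ \emph{spread} if their mutual distances are at least $4$. Suppose they are, with $k$ fixed, and let $\Lambda=\bigcup_iu_i^+$. There are no edges between the stars. So, given $\cF_\Lambda$, the values $f^\Lambda_{u_i}$ are independent, with densities proportional to the functions $\phi_{u_i}$ computed from $f^\Lambda$. By \eqref{eq.iota}, for any signs $s_i$, levels $y_i$ and event $B\in\cF_\Lambda$,
\begin{equation}\label{eq.stars}
\E\Big[\one_B\prod_iq^{s_i}_{u_i}(y_i+2\iota)\Big]\le\pr\big(B\cap\{s_if_{u_i}>y_i\text{ for all }i\}\big)\le\E\Big[\one_B\prod_iq^{s_i}_{u_i}(y_i-2\iota)\Big].
\end{equation}
For $y$ as in (iii) we have $h(y\pm2\iota)=(1+o(1))h(y)$. Thus (iii) follows from the case $k=1$ of \eqref{eq.stars} and the next lemma.

\begin{lem}\label{lem.star}
If $y=y(d)\to y_*\in(1/2,3/2)$, then $q_u^\pm(y)/h(y)\to1$ in $L^k$ for every fixed $k$.
\end{lem}

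\begin{proof}
By symmetry we consider only $q_u^+$. Constants in this proof may depend on $y_*$. It suffices to prove convergence in probability and boundedness of all moments.

\smallskip
\noindent\textit{Convergence in probability.}
By Lemmas~\ref{lem.step3} and~\ref{lem.tails}, with probability tending to $1$ we have $\max_w\xi_w^u\le d^{-1/2}$, and the sums
\[
\sum_{w\sim u}(a_w^u+\tfrac12),\qquad\sum_{w\sim u}(b_w^u-\tfrac12),\qquad\sum_{w\sim u}(\xi_w^u)^2
\]
are all $o(1)$. Assume this, and fix $y'\in(y_*,3/2)$. Taylor expansion of the logarithm gives, uniformly for $t\in[y,y']$,
\[
\phi_u(t)=\prod_{w\sim u}\frac{b_w^u-t+1}{b_w^u-a_w^u}=(1+o(1))(3/2-t)^d.
\]
The function $\phi_u$ is nonincreasing on $[y',\infty)$ and vanishes outside $[-2,2]$. Hence $\int_y^\infty\phi_u=(1+o(1))h(y)$.

We also have $0\le\phi_u\le1$ everywhere, $\phi_u(t)=1$ for $|t|\le\frac12-d^{-1/2}$, and $\phi_u(t)\le(1-\frac12d^{-1/4})^d$ for $|t|\ge\frac12+d^{-1/4}$. Hence $\int_\R\phi_u=1+o(1)$.

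\smallskip
\noindent\textit{Moments.}
Let $t\ge y$, and write $\xi=\xi_w^u$. We claim that the factor of $\phi_u(t)$ belonging to $w$ is at most
\begin{equation}\label{eq.factor}
(3/2-y)\,e^{C\xi}\,e^{-(t-y)/2}.
\end{equation}
If $\xi\le1/4$, the factor is at most
\[
\frac{(3/2-t+\xi)_+}{1-\xi}\le\frac{3/2-y+\xi}{1-\xi}\,e^{-(t-y)/2},
\]
which gives the claim. If $\xi>1/4$, the factor is at most $1$, and it vanishes unless $t-y\le1+\xi\le5\xi$. So the claim again holds when $C$ is large. Multiplying the bounds \eqref{eq.factor} and integrating, we obtain
\[
\int_y^\infty\phi_u\le Ch(y)e^{CS_u}.
\]

Let $\cH$ be the event that $a_w^u\le0.6$ and $b_w^u\ge-0.6$ for all $w\sim u$. Assume $\cH$, and let $|t|\le1/4$, so that $[t-1,t+1]\supseteq[-\frac34,\frac34]$. The factor belonging to $w$ equals $1$ if $\xi_w^u\le1/4$, and it is always at least $0.15/2>e^{-3}$. Therefore $\int_\R\phi_u\ge\frac12e^{-12S_u}$ on $\cH$. Altogether,
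\[
q_u^+(y)/h(y)\le Ce^{CS_u}+\one_{\cH^c}/h(y).
\]
The first term has bounded moments by Lemma~\ref{lem.step3}.

If $\cH$ fails, then some $x$ at distance $2$ from $u$ has $|f_x|>1.6$. Every neighbor $w$ of $x$ then has $|f_w|>0.6$. Since $f_w\in I_w^x$, this gives $\xi_w^x>0.1$, and so $S_x>d/10$. By Lemma~\ref{lem.step3}, $\pr(\cH^c)=O_\theta(d^2e^{-\theta d/10})$ for every $\theta$. As $h(y)\ge e^{-Cd}$, all moments of the second term tend to $0$.
\end{proof}

\section{Proof of Theorem~\ref{MT1}}\label{sec.MT1}

We prove the following more general statement.

\begin{thm}\label{MT1'}
Let $f$ be a random Lipschitz function on a graph satisfying \textup{(G1)--(G4)}. Then
\[
\big(Nh(\max f),\ Nh(-\min f)\big)
\]
converges in distribution to a pair of independent exponential variables with mean $1$. In particular, $\ran(f)\to3-2/\rho$ in probability.
\end{thm}

\begin{proof}
Fix $t_+,t_->0$, and define $y_\pm$ by $Nh(y_\pm)=t_\pm$. By (G4), both levels tend to $y_*=3/2-1/\rho\in(1/2,3/2)$. Let $\nu_+$ be the number of vertices with $f_u>y_+$, and $\nu_-$ the number with $-f_u>y_-$. It suffices to show that $(\nu_+,\nu_-)$ converges to a pair of independent Poisson variables with means $t_+$ and $t_-$. Indeed, we then have
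\[
\pr\big(Nh(\max f)\ge t_+,\ Nh(-\min f)\ge t_-\big)=\pr(\nu_+=\nu_-=0)\to e^{-t_+-t_-}.
\]

We use factorial moments. Fix signs $s_1,\dots,s_k$. We must show that
\begin{equation}\label{eq.moments}
\sum_{u_1,\dots,u_k\text{ distinct}}\pr\big(s_if_{u_i}>y_{s_i}\text{ for all }i\big)\longrightarrow\prod_it_{s_i}.
\end{equation}
There are $(1+o(1))N^k$ spread tuples. By \eqref{eq.stars}, Lemma~\ref{lem.star} and H\"older's inequality, each contributes $(1+o(1))N^{-k}\prod_it_{s_i}$, uniformly. It remains to show that the other tuples contribute $o(1)$.

Given a tuple that is not spread, choose a maximal spread subfamily, say of size $j<k$, and let $\Lambda$ be the union of its stars. Every other entry of the tuple is within distance $3$ of the subfamily. So $O_k(N^jd^{3k})$ tuples give a particular value of $j$.

Let $u'$ be an entry outside the subfamily, and put $\kappa=(y_*-\frac12)/4$ and $J=[-\frac12-2\kappa,\frac12+2\kappa]$. We define an event $B\in\cF_\Lambda$ as follows.
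\begin{itemize}
\item If $u'\notin\Lambda$, then $B$ is the event that $f^\Lambda_{u'}\notin J$.
\item If $u'$ is adjacent to a member $u$ of the subfamily, then $B$ is the event that the interval $I_{u'}^u$, computed from $f^\Lambda$, is not contained in $J$. This event lies in $\cF_\Lambda$ because the other neighbors of $u'$ are outside $\Lambda$.
\end{itemize}
In both cases $B$ contains the event in \eqref{eq.moments}, and $\pr(B)=O(e^{-c\kappa d})$ by Lemma~\ref{lem.tails}. Apply \eqref{eq.stars} to the subfamily, followed by the Cauchy--Schwarz inequality and Lemma~\ref{lem.star}. The tuple contributes $O(e^{-c\kappa d/2}N^{-j})$. Summing over all such tuples gives $o(1)$, which proves \eqref{eq.moments}.
\end{proof}

To deduce Theorem~\ref{MT1}, take $N=2^d$ and let $\mathcal E=Nh(\max f)$. With probability tending to $1$ we have $\mathcal E>0$, and then
\[
\frac32-\max f=\frac12\big(2(d+1)\mathcal E\big)^{1/(d+1)}.
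\]
Since $\ln\mathcal E$ is bounded in probability, it follows that
\[
2d(\max f-1)+\ln(2d)+\ln\mathcal E\longrightarrow0\quad\text{in probability.}
\]
The same holds for $-\min f$, and minus the logarithm of an exponential variable with mean $1$ is a standard Gumbel variable. This proves Theorem~\ref{MT1}. For $\cB_d$ we have $\rho=4$, and Theorem~\ref{MT1'} gives $\ran(f)\to5/2$. \qed

\end{document}
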